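\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{The BMN Limit of ADE Quiver Theories\\ at Arbitrary Gauge Couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the planar one-loop BMN limit of the $\mathcal{N}=2$ superconformal quiver theories of finite and affine $ADE$ type, for arbitrary ratios of the gauge couplings and any fixed number of holomorphic hypermultiplet impurities. We prove that the anomalous dimensions, multiplied by $J^2$, converge to the energies of an explicit one-dimensional gas. Its particles are the generators of an algebra fixed by the ordering of the couplings, and its contact interactions are the quadratic relations of that algebra. When the affine node is the most weakly coupled, the particles are the three coordinates of the $ADE$ singularity and the interaction is given by its tangent cone. For $\widehat{D}$ and $\widehat{E}$ this yields two free bosons and one impenetrable boson, whose spectrum we give in closed form. For quivers with fundamental matter we find the fractional mode numbers, and show that operators ending on quarks do not obey BMN scaling.
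\\[.2cm]
\textit{Keywords}: BMN correspondence, pp waves, $ADE$ singularities, $\mathcal{N}=2$ superconformal quivers, spin chains, preprojective algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Berenstein, Maldacena and Nastase (BMN) \cite{BMN} identified strings on a pp wave with operators $\Tr Z^J$ containing a few impurities, whose one-loop anomalous dimensions are of order $\lambda/J^2$. The proposal was extended to $\Z_k$ orbifolds in \cite{KPRT}. Abounasr, Belhaj, Rasmussen and Saidi \cite{ABRS} then proposed a dictionary for all $\mathcal{N}=2$ superconformal quivers of affine or finite $ADE$ type. In it, each bi-fundamental field is a string oscillator with a fractional mode number, and operators ending on quarks are open strings. That dictionary matches classical charges and does not involve anomalous dimensions.

A quiver theory has one marginal 't Hooft coupling $\lambda_i$ for each node. For affine quivers with equal couplings, that is, at the orbifold point, the spectrum follows from a Bethe ansatz \cite{BR,Sol}. For unequal couplings a bi-fundamental impurity has a gap, and the usual Yang--Baxter equation fails \cite{GPR,GR}. Progress has therefore been made for small numbers of impurities. For the $\Z_2$ quiver, the two-magnon problem and its bound states were treated in \cite{GPR,GR,PRZ}, and three- and four-magnon eigenvectors were constructed in \cite{BNP}. The closest work to ours is that of Bath and Zoubos \cite{BZ}, who obtained the one-loop Hamiltonian of the affine $ADE$ quivers, studied their protected states, and constructed the two-magnon Bethe ansatz.

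Here we find the one-loop BMN limit for \emph{any} number of holomorphic impurities, \emph{any} couplings, and all finite and affine $ADE$ quivers (Theorem~\ref{main}). No integrability is assumed. To our knowledge this limit was not known away from the orbifold point, even for the $\Z_2$ quiver.

The result is simplest when the affine node has a smaller coupling $\lambda_0$ than all the others. The light excitations of $\Tr Z_0^J$ are then three bound states, one for each coordinate of the singular surface $\C^2/\Gamma=\{\Phi(z_1,z_2,z_3)=0\}$. The state $z_\alpha$ consists of $d_\alpha$ bi-fundamental fields:
\begin{equation}\label{table}
\begin{tabular}{|l|l|l|l|}
\hline
Quiver & $\Phi$ & $(d_1,d_2,d_3)$ & Quadratic part $\Phi_2$\\ \hline
$\widehat A_1$ & $z_1z_2-z_3^2$ & $(2,2,2)$ & $z_1z_2-z_3^2$\\
$\widehat A_{k-1}$, $k\ge3$ & $z_1z_2-z_3^k$ & $(k,k,2)$ & $z_1z_2$\\
$\widehat D_k$, $k\ge4$ & $z_1^2+z_2^2z_3-z_3^{k-1}$ & $(2k-2,2k-4,4)$ & $z_1^2$\\
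$\widehat E_6$ & $z_1^2+z_2^3+z_3^4$ & $(12,8,6)$ & $z_1^2$\\
$\widehat E_7$ & $z_1^2+z_2^3+z_2z_3^3$ & $(18,12,8)$ & $z_1^2$\\
$\widehat E_8$ & $z_1^2+z_2^3+z_3^5$ & $(30,20,12)$ & $z_1^2$\\ \hline
\end{tabular}
\end{equation}
These particles move freely, except for a hard core in the two-particle channel $\Phi_2$. For $\widehat D$ and $\widehat E$, a particle $z_\alpha$ with mode number $\kappa$ contributes $\lambda_0\kappa^2/(2d_\alpha J^2)$ to the anomalous dimension (Theorem~\ref{DE}). Thus the equation of the $ADE$ geometry can be seen in the unprotected spectrum.

We borrow three ideas. Coherent-state wave functions for magnon bound states come from \cite{BD}, and the description of quiver magnons by chords between circles of different radii comes from \cite{GR}. The accumulation of particles at the slowest sites of a closed network, with a diffusion limit on a simplex, is familiar in queueing theory \cite{CM}. The main new step is the limit of the F-term interactions, which couple paths with different numbers of such sites.

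Section 2 reviews the BMN proposal and the one-loop Hamiltonian, and outlines the argument. Section 3 introduces the composite impurities. The correspondence is stated and proved in Section 4 and worked out for specific quivers in Section 5. Section 6 contains our conclusions. Two analytic lemmas are proved in the appendices.

\section{Strings on pp waves and quiver spin chains}

\subsection{The BMN proposal for orbifolds}

Consider the pp wave with transverse space $\mathbb{R}^4\times\C^2/\Gamma$, where $\Gamma\subset SU(2)$ is finite. In the sector twisted by an element with eigenvalues $e^{\pm i\theta}$, the oscillators along $\C^2$ have mode numbers $\kappa\in\Z\pm\theta/2\pi$. Each contributes
\begin{equation}\label{bmn}
\sqrt{1+\lambda\kappa^2/J^2}=1+\frac{\lambda\kappa^2}{2J^2}+\dots
\end{equation}
to $\Delta-J$, and the mode numbers sum to zero \cite{BMN,KPRT}. By the \emph{BMN spectrum} of a quiver we mean the finite limits of $J^2E$ as $J\to\infty$, where $E$ is a one-loop anomalous dimension and the number of impurities is fixed.

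\subsection{$\mathcal{N}=2$ superconformal quivers}

Take a finite or affine $ADE$ diagram with adjacency matrix $C_{ij}$ and gauge group $\prod_iSU(N_i)$. Conformal invariance requires
\begin{equation}
M_i=2N_i-\sum_jC_{ij}N_j
\end{equation}
fundamental hypermultiplets at node $i$. We take the planar limit with the ratios of all $N_i$ and $M_i$ fixed, and put
\[
\lambda_i=g_{{\rm YM},i}^2N_i>0,\qquad g_i=\sqrt{\lambda_i/8\pi^2}.
\]
If $M_i>0$, we attach to $i$ a \emph{flavour node} of rank $M_i$, with zero coupling and no adjoint field.

Each link gives two opposite arrows $e,\bar e$, with signs $\epsilon(e)=-\epsilon(\bar e)=\pm1$. An arrow runs from $s(e)$ to $t(e)$ and carries a chiral field $\phi_e$. With adjoint scalars $Z_i$, the superpotential is proportional to
\[
\sum_ig_{{\rm YM},i}\sum_{s(e)=i}\epsilon(e)\,\Tr\, Z_i\phi_e\phi_{\bar e}.
\]
The holomorphic operators with $K\ge2$ impurities are
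\begin{equation}\label{op}
\Tr\big(\phi_{e_1}Z_{i_1}^{n_1}\phi_{e_2}Z_{i_2}^{n_2}\cdots\phi_{e_K}Z_{i_K}^{n_K}\big),\qquad |n|=\sum_mn_m=J .
\end{equation}
Here $\gamma=e_1\cdots e_K$ is a closed path, and the \emph{site} $m\in\Z_K$ sits at the node $i_m=t(e_m)$. At a flavour node $n_m=0$ and the flavour indices are contracted. We divide (\ref{op}) by the square root of the rank for each contracted index. A state is then a function $\psi_\gamma(n)$, invariant under simultaneous rotation of $\gamma$ and $n$, with the $\ell^2$ norm.

Our field-theory input is the standard fact that, on holomorphic operators of these conformal theories, gauge exchange, D-terms and self-energies cancel at one loop. The planar dilatation operator is the sum of the squared F-terms acting on neighbouring fields. See \cite{BZ} for affine quivers, and \cite{GPR} for the treatment of flavours as nodes of zero coupling.

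To write it down, let $(a_m\psi_\gamma)(n)=\psi_\gamma(n+\delta_m)$ for $|n|=J-1$, where $\delta_m$ is a unit vector, and set $a_m=0$ at flavour nodes. For a gauge node $i$ define the combination of paths
\begin{equation}\label{rho}
\rho_i=\sum_{s(e)=i}\epsilon(e)\sqrt{N_{t(e)}/N_i}\;e\bar e .
\end{equation}
The one-loop anomalous dimensions $E_1(J)\le E_2(J)\le\dots$ are the eigenvalues of the quadratic form
\begin{equation}\label{H}
\cE_J(\psi)=\sum_{\gamma,m}\big\|(g_{i_{m-1}}a_{m-1}-g_{i_m}a_m)\psi_\gamma\big\|^2+\sum_m\|F_m\psi\|^2 .
\end{equation}
The first sum, the \emph{hopping term}, comes from the F-terms of the $\phi_e$. The second comes from those of the $Z_i$. A component of $F_m\psi$ is specified by all arrows other than $e_m,e_{m+1}$, with $i_{m-1}=i_{m+1}=i$ a gauge node, and by an $n$ with $n_m=0$. It equals
\begin{equation}\label{F}
g_i\,\psi_{e_1\cdots e_{m-1}\,\rho_i\,e_{m+2}\cdots e_K}(n).
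\end{equation}
Here and below, functions of paths are extended linearly. The ranks in $g_i$ and in (\ref{rho}) arise from the index contracted between the two neighbouring fields. For $\mathcal{N}=4$ Yang--Mills theory, (\ref{H}) is the familiar $\frac{\lambda}{8\pi^2}\sum(1-P)$, with $P$ the exchange of neighbours.

\subsection{Outline of construction}

On a given path the hopping term vanishes for $\psi\propto\prod_mg_{i_m}^{-n_m}$. At low energy, almost all the fields $Z$ therefore collect at the sites of smallest coupling. The impurities between two consecutive such sites form a cluster whose size stays finite as $J\to\infty$. The terms $F_m$ select the internal states of a cluster and impose a condition when two clusters touch. Collisions of three clusters have codimension two and leave no trace in the limit. We now make these statements precise.

\section{Composite impurities}

\subsection{The algebra of a level}

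A \emph{level} is a value $g>0$ taken by one of the couplings. Fix a level and put
\[
S=\{i:g_i=g\},\qquad T=\{i:g_i>g\}.
\]
Let $\cP$ be the span of the paths that stay in $S\cup T$ and have both ends in $S$. An \emph{excursion} is such a path of positive length whose interior nodes all lie in $T$. Then $\cP=\bigoplus_{r\ge0}\cP_r$, where $\cP_r$ is spanned by the products of $r$ excursions.

For $i\in S\cup T$, let $\rho_i^g$ be $\rho_i$ without the terms that leave $S\cup T$. Let $I\subset\cP$ be spanned by the elements $\eta\rho^g_i\eta'$, where $\eta$ and $\eta'$ are paths in $S\cup T$ from $S$ to $i$ and from $i$ to $S$. Define
\begin{equation}
A=\cP/I,\qquad \fm=\text{the part of $A$ of positive path length}.
\end{equation}
Rescaling each arrow by $(N_{s(e)}N_{t(e)})^{1/4}$ removes the ranks from the relations. So $A$ is the part, with both ends in $S$, of the preprojective algebra of the diagram $S\cup T$.

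Everything is graded by path length and by the two ends, and we take duals in each graded piece. The spaces we need are
\begin{equation}
U_1=(\fm/\fm^2)^*,\qquad U_2=(\fm^2/\fm^3)^* .
\end{equation}
They will be the one-particle states and the two-particle states allowed at contact. Write $R=R_1+R_2+\dots$ for $R\in I$, with $R_r\in\cP_r$. Then
\begin{align}
U_1&=\{u\in\cP_1^*:\ u(R_1)=0\text{ for all }R\in I\},\label{U1}\\
U_2&=\{u\in\cP_2^*:\ u(R_2)=0\text{ for all }R\in I\text{ with }R_1=0\}.\label{U2}
\end{align}
For $u\in U_2$, the rule $R_1\mapsto-u(R_2)$ is well defined on the space of all $R_1$. Extending it by zero on a fixed graded complement gives a linear map $L:U_2\to\cP_1^*$ with
\begin{equation}\label{L}
(Lu)(R_1)+u(R_2)=0\qquad\text{for all }R\in I .
\end{equation}

\subsection{Exact bound states}

The elements of $U_1$ are bound states of the infinite chain. Consider $K$ impurities between a sea of $Z_i$ on the left and a sea of $Z_j$ on the right. At total momentum $p$, the energy is (\ref{H}) for open paths from $i$ to $j$, with $a_0$ and $a_K$ replaced by $1$ and $e^{ip}$. Put
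\[
w_m=g_i+\frac mK\,(g_je^{ip}-g_i),\qquad 0\le m\le K .
\]

\begin{proposition}\label{bound}
Let $u\ne0$ be a function on the paths of length $K$ from $i$ to $j$ that annihilates the ideal generated by the elements (\ref{rho}). Suppose it is supported on paths with $|w_m|<g_{i_m}$ for $0<m<K$. Then
\begin{equation}
\psi_\gamma(n)=u(\gamma)\prod_{m=1}^{K-1}\Big(\frac{w_m}{g_{i_m}}\Big)^{n_m}
\end{equation}
is a normalizable eigenstate with $E=|g_i-g_je^{ip}|^2/K$.
\end{proposition}

\begin{proof}
For any state, the $K$ vectors in the hopping term add up to $(w_0-w_K)\psi$. The Cauchy--Schwarz inequality gives $E\ge|w_0-w_K|^2/K$. The given state obeys $g_{i_m}a_m\psi=w_m\psi$, so the $K$ vectors are equal. It also obeys $F_m\psi=0$, since at $n_m=0$ the product does not depend on $i_m$. It attains the bound and is therefore an eigenstate.
\end{proof}

For $i,j\in S$ and $e^{ip}\ne1$, the interior points $w_m$ lie strictly inside the circle of radius $g$. Every functional on the length-$K$ part of $A$ with these ends thus gives a bound state with $E=4g^2\sin^2(p/2)/K$. Those in $U_1$, extended by zero to $\cP_{\ge2}$, remain normalizable at $p=0$.

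\section{Operator/state correspondence at arbitrary couplings}

\subsection{Correspondence}

Let $\gamma$ be a closed path that avoids flavour nodes. Its level is $g_\gamma=\min_mg_{i_m}$. The sites where the minimum is attained are its \emph{bottlenecks}. They form a cyclically ordered set $B$, with $r=|B|$ elements. For $b\in B$, let $b^-$ be the preceding bottleneck and $d_b$ the length of the excursion from $b^-$ to $b$. Put
\begin{gather}
\Delta_B=\Big\{x\in\mathbb{R}_{\ge0}^B:\sum_bx_b=1\Big\},\qquad \nabla_b=\frac{\partial}{\partial x_{b^-}}-\frac{\partial}{\partial x_b},\notag\\
q_m=\frac{g_\gamma}{g_{i_m}},\qquad \omega_\gamma=\prod_{m\notin B}\frac1{1-q_m^2}.
\end{gather}
The coordinate $x_b$ is the fraction of the fields $Z$ at site $b$. The measure $dx$ is Lebesgue measure in any $r-1$ of the coordinates. For $r=1$ the simplex is a point of unit mass and $\nabla_b=0$.

A limiting state is a rotation-invariant family of functions $f_\gamma$ in the Sobolev spaces $H^1(\Delta_B)$, one for each such path of length $K$. Its norm and energy are
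\begin{equation}\label{limit}
\|f\|^2=\sum_\gamma\omega_\gamma\int|f_\gamma|^2dx,\qquad
\cE_\infty(f)=\sum_\gamma\omega_\gamma\sum_{b\in B}\frac{g_\gamma^2}{d_b}\int|\nabla_bf_\gamma|^2dx .
\end{equation}

It must satisfy two conditions. A \emph{frame} at level $g$ is a closed path with one segment left blank, the rest being a path in $\cP$, possibly of length zero. Let $B_0$ be the set of sites of the filled part, ends included, whose nodes lie in $S$. Write $\gamma[\eta]$ for the result of filling the blank with a path $\eta$ of the right length and ends. If $\eta\in\cP_j$, then $\gamma[\eta]$ has $j-1$ bottlenecks besides $B_0$. For every frame and almost every $x\in\Delta_{B_0}$ we require:
\begin{itemize}
\item[(C1)] The function $\eta\mapsto f_{\gamma[\eta]}(x)$ on $\cP_1$ belongs to $U_1$.
\item[(C2)] The function $\eta\mapsto f_{\gamma[\eta]}(x,0)$ on $\cP_2$ belongs to $U_2$. Here $0$ is the coordinate of the extra bottleneck.
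\end{itemize}
Different levels, and different values of $r$, decouple in this problem. The conditions are closed in $H^1$, so by Rellich's theorem $\cE_\infty$ has discrete eigenvalues $\mu_1\le\mu_2\le\dots$. An eigenvalue whose index exceeds the dimension of the state space is understood to be $+\infty$.

\begin{theorem}\label{main}
For every finite or affine $ADE$ superconformal quiver, all positive gauge couplings, every $K\ge2$ and every $l\ge1$,
\begin{equation}
\lim_{J\to\infty}J^2E_l(J)=\mu_l .
\end{equation}
If $\mu_l<\infty$, the corresponding normalized eigenvectors converge along subsequences, in the sense of Section~\ref{lower}, to eigenfunctions $f$ of $\cE_\infty$, according to the rule
\begin{equation}\label{dict}
\psi_\gamma(n)\ \simeq\ J^{-(r-1)/2}\,f_\gamma\big((n_b/J)_{b\in B}\big)\prod_{m\notin B}q_m^{n_m}.
\end{equation}
\end{theorem}

Since the eigenvalues are counted with multiplicity, the rule (\ref{dict}) accounts for the whole BMN spectrum of the sector.

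The proof uses two lemmas. For a function $\chi$ on $\{n\in\Z_{\ge0}^B:|n|=J\}$, let $\widehat\chi$ be the piecewise linear function on $\Delta_B$ with $\widehat\chi(n/J)=J^{(r-1)/2}\chi(n)$. The triangulation is specified in Appendix A. It is rotation invariant and restricts to the same kind of triangulation on each facet $x_b=0$.

\begin{lemma}\label{compact}
The norms $\|\chi\|$ and $\|\widehat\chi\|_{L^2}$ are comparable, uniformly in $J$. Suppose that $\|\chi_J\|=O(1)$ and $\|(a_{b^-}-a_b)\chi_J\|=O(1/J)$ for all $b$. Then, along a subsequence, $\widehat\chi_J$ converges to some $f\in H^1(\Delta_B)$, both in $L^2(\Delta_B)$ and in $L^2$ of each facet. Moreover:
\begin{itemize}
\item[(i)] $\|\chi_J\|\to\|f\|_{L^2}$, and $\liminf J^2\|(a_{b^-}-a_b)\chi_J\|^2\ge\int|\nabla_bf|^2dx$.
\item[(ii)] The interpolation of $a_b\chi_J$ also converges to $f$ in $L^2$.
\item[(iii)] The norm of $\chi_J$ on $\{n_b=0\}$ is $O(J^{-1/2})$. For $b\ne b'$, its norm on $\{n_b=n_{b'}=0\}$ is $o(J^{-1/2})$.
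\end{itemize}
\end{lemma}

Call a limiting state \emph{regular} if each $f_\gamma$ is smooth on the closed simplex and vanishes near all faces of codimension two.

\begin{lemma}\label{dense}
Regular states are dense among limiting states in the $H^1$ norm.
\end{lemma}

\subsection{From operators to states}\label{lower}

Let $\psi=\psi^J$ be a sequence with $\|\psi\|\le1$ and $\cE_J(\psi)=O(J^{-2})$. We extract a subsequence and a limiting state $f$ such that
\begin{equation}\label{liminf}
\|\psi\|\to\|f\|,\qquad\liminf J^2\cE_J(\psi)\ge\cE_\infty(f).
\end{equation}

\paragraph{Clusters have finite size.}
Adding the hopping vectors between two sites gives
\begin{equation}\label{tele}
\|(g_{i_m}a_m-g_{i_{m'}}a_{m'})\psi_\gamma\|=O(1/J)\qquad\text{for all }m,m'.
\end{equation}
For $J\ge1$ we have $\|\psi_\gamma\|^2\le\sum_m\|a_m\psi_\gamma\|^2$. If $\gamma$ visits a flavour node, we take $m'$ there and obtain
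\begin{equation}\label{flav}
\|\psi_\gamma\|=O(1/J).
\end{equation}
Otherwise take $m\notin B$ and $m'=b\in B$, and let $\tau_j$ be the norm of $\psi_\gamma$ on $\{n_m\ge j\}$. On that set $a_m\psi_\gamma$ has norm $\tau_{j+1}$, while $a_b\psi_\gamma$ has norm at most $\tau_j$. Hence $\tau_{j+1}\le q_m\tau_j+O(1/J)$. Since $q_m<1$,
\begin{equation}\label{tail}
\tau_j\le q_m^j+O(1/J)\qquad\text{uniformly in }j .
\end{equation}

\paragraph{Kinetic energy.}
Let $\nu=(n_m)_{m\notin B}$ and $q^\nu=\prod_{m\notin B}q_m^{n_m}$. At fixed $\nu$, the state $\psi_\gamma$ is a function $\psi_{\gamma,\nu}$ on a lattice simplex of size $J-|\nu|$. The Cauchy--Schwarz inequality along each excursion gives
\begin{equation}\label{CS}
\cE_J(\psi)\ge\sum_\gamma\sum_{b\in B}\frac{g_\gamma^2}{d_b}\sum_\nu\|(a_{b^-}-a_b)\psi_{\gamma,\nu}\|^2 .
\end{equation}
By Lemma~\ref{compact} and a diagonal argument, every $\widehat\psi_{\gamma,\nu}$ converges along a common subsequence, to $f_{\gamma,\nu}$ say. Equation (\ref{tele}) and part (ii) of the lemma imply $f_{\gamma,\nu+\delta_m}=q_mf_{\gamma,\nu}$. So, with $f_\gamma=f_{\gamma,0}$,
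\[
\widehat\psi_{\gamma,\nu}\to q^\nu f_\gamma\qquad\text{in }L^2(\Delta_B).
\]
This is the meaning of (\ref{dict}). By (\ref{flav}) and (\ref{tail}), no norm is lost to flavour paths or to large $\nu$. As $\sum_\nu q^{2\nu}=\omega_\gamma$, part (i) of the lemma, (\ref{CS}) and Fatou's lemma give (\ref{liminf}).

\paragraph{The conditions (C1) and (C2).}
Fix a frame, and let $\|\cdot\|_0$ be the $\ell^2$ norm over those $n$ that are supported on $B_0$. We claim that
\begin{equation}\label{rel}
\|\psi_{\gamma[R]}\|_0=O(1/J)
\end{equation}
for every $R\in I$ that fits the frame.

It suffices to take $R=\eta\rho_i^g\eta'$. The middle site $m$ of $\rho_i^g$ is empty, so $\psi_{\gamma[\eta\rho_i\eta']}$ is part of $g_i^{-1}F_m\psi$ and has norm $O(1/J)$. The paths in $\rho_i-\rho_i^g$ visit either a flavour node or a gauge node of coupling less than $g$. In the first case we use (\ref{flav}). In the second, $m$ is the only bottleneck, and some other site holds at least $J/K$ fields, so (\ref{tail}) applies. This proves (\ref{rel}).

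By Lemma~\ref{compact}(iii),
\[
\|\psi_{\gamma[R_2]}\|_0=O(J^{-1/2}),\qquad\|\psi_{\gamma[R_j]}\|_0=o(J^{-1/2})\quad(j\ge3).
\]
Therefore $\|\psi_{\gamma[R_1]}\|_0\to0$, so $f_{\gamma[R_1]}=0$. By (\ref{U1}) this is (C1).

If $R_1=0$, the same estimates give $J^{1/2}\|\psi_{\gamma[R_2]}\|_0\to0$. For a path $\eta\in\cP_2$, the interpolation of $J^{1/2}\psi_{\gamma[\eta]}$ over $\Delta_{B_0}$ is exactly the restriction of $\widehat\psi_{\gamma[\eta],0}$ to that facet. These restrictions converge, so $f_{\gamma[R_2]}(x,0)=0$. By (\ref{U2}) this is (C2).

\subsection{From states to operators}\label{upper}

Given a regular state $f$, we construct $\psi^J$, linear in $f$, such that
\begin{equation}\label{limsup}
\|\psi^J\|\to\|f\|,\qquad J^2\cE_J(\psi^J)\to\cE_\infty(f).
\end{equation}

\paragraph{The leading term.}
Define $y(n)\in J\Delta_B$ by sharing each $n_m$ between the adjacent bottlenecks. If $m$ lies $j$ steps after $b^-$, with $0<j\le d_b$, give the fraction $j/d_b$ to $b$ and the rest to $b^-$. For any smooth family $f$, put
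\begin{equation}\label{trial}
\Psi[f]_\gamma(n)=J^{-(r-1)/2}q^\nu f_\gamma\big(y(n)/J\big),
\end{equation}
and $\Psi[f]_\gamma=0$ on flavour paths. For each arrow $e_m$ of the excursion ending at $b$,
\[
y(n+\delta_{m-1})-y(n+\delta_m)=(\delta_{b^-}-\delta_b)/d_b .
\]
Since $g_{i_m}q_m=g_\gamma$, the hopping vector of this arrow is
\[
g_\gamma J^{-(r-1)/2}q^\nu\Big[\frac{\nabla_bf_\gamma\big(y(n+\delta_m)/J\big)}{d_bJ}+O(J^{-2})\Big].
\]
The excursion has $d_b$ arrows. Riemann sums in the $n_b$ and dominated convergence in $\nu$ now show that $\|\Psi[f]\|\to\|f\|$, and that $J^2$ times the hopping energy tends to $\cE_\infty(f)$.

\paragraph{The contact correction.}
We add a term of norm $O(J^{-1/2})$ and hopping energy $O(J^{-3})$, chosen so that $\sum_m\|F_m\psi^J\|^2=O(J^{-3})$. This will prove (\ref{limsup}). By linearity we may assume that $f$ has a single level $g$ and a single value of $r$.

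Let $\gamma$ have level $g$ and $r-1$ bottlenecks. Erasing one of its excursions $\xi$ gives a frame, and (C2) gives an element $u_{\gamma,\xi,x}\in U_2$. Define
\begin{equation}
h_\gamma(x)=\sum_\xi(Lu_{\gamma,\xi,x})(\xi),\qquad\psi^J=\Psi[f]+J^{-1/2}\Psi[h],
\end{equation}
where the sum runs over the $r-1$ excursions, and $h=0$ if $r=1$. The family $h$ is smooth and rotation invariant, so the added term has the stated norm and hopping energy. Because $f$ is regular, $h_\gamma$ vanishes near every facet of its simplex.

Consider a component (\ref{F}) of $F_m\psi^J$. It vanishes unless all sites other than $m$ have their nodes in $S\cup T$. Let $B_0$ be the set of those with nodes in $S$, and let $\nu$ be the occupation numbers of those with nodes in $T$. As $n_m=0$, all contributing paths have the same factor $q^\nu$.

If $B_0$ is empty, then $|\nu|=J$ and the component is exponentially small. Otherwise the segment between the sites of $B_0$ on either side of $m$ defines a frame. The component is then $g_i\psi^J_{\gamma[R]}(n)$, with $R=\eta\rho_i^g\eta'=R_1+R_2\in I$. It can be nonzero in only three cases.

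(a) $|B_0|=r$. Only $f_{\gamma[R_1]}$ contributes. All its paths have the same $y(n)$, so it vanishes by (C1).

(b) $|B_0|=r-1$. The component is
\begin{equation}\label{caseb}
g_iJ^{-(r-1)/2}q^\nu\big[h_{\gamma[R_1]}(y/J)+f_{\gamma[R_2]}(y'/J)\big],
\end{equation}
where $y$ and $y'$ are formed with the bottlenecks $B_0$ and $B_0\cup\{m\}$. Thus $y'=(y,0)+O(|\nu|)$. In $h_{\gamma[R_1]}$, the terms where $L$ acts on another excursion vanish by (C1). By (\ref{L}), the remaining term is $-f_{\gamma[R_2]}(y/J,0)$. The bracket in (\ref{caseb}) is therefore $O(|\nu|/J)$. There are $O(J^{r-2})$ configurations for each $\nu$, so the sum of squares is bounded by a constant times
\[
J^{-(r-1)}J^{r-2}J^{-2}\sum_\nu|\nu|^2q^{2\nu}=O(J^{-3}).
\]

(c) $|B_0|=r-2$. Only $h_{\gamma[R_2]}$ contributes, at a point whose coordinate $x_m$ is at most $|\nu|/J$. It vanishes unless $|\nu|$ exceeds a fixed positive multiple of $J$, in which case it is exponentially small.

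The number of configurations is polynomial in $J$, so the exponentially small terms are negligible. This proves (\ref{limsup}).

\subsection{Convergence of the spectrum}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\mu_l<\infty$ and let $\varepsilon>0$. By Lemma~\ref{dense} there is an $l$-dimensional space of regular states on which $\cE_\infty(f)\le(\mu_l+\varepsilon)\|f\|^2$. By (\ref{limsup}) and polarization, the Gram and energy matrices of the associated $\psi^J$ converge. The min--max principle gives $\limsup J^2E_l\le\mu_l$.

Conversely, suppose $J^2E_l\to\mu<\infty$ along a subsequence. Apply Section~\ref{lower} to the first $l$ orthonormal eigenvectors and their linear combinations. The limit is linear in $\psi$. By (\ref{liminf}) we obtain orthonormal states $f^1,\dots,f^l$ on whose span $\cE_\infty(f)\le\mu\|f\|^2$. Hence $\mu_l\le\mu$, and the eigenvalues converge.

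Now (\ref{liminf}) also gives $\cE_\infty(f^j)\le\mu_j$ for $j\le l$. By induction on $j$, the state $f^j$ minimizes the energy among unit vectors orthogonal to $f^1,\dots,f^{j-1}$. It is therefore an eigenfunction with eigenvalue $\mu_j$.
\end{proof}

The limit jumps when two couplings become equal. The next statement resolves the jump on the scale $1/J$.

\begin{proposition}\label{cross}
Replace $g_i$ by $g_ie^{\beta_i(J)/J}$, where $\beta_i(J)\to\beta_i\in\mathbb{R}$. Then Theorem~\ref{main} holds with $dx$ in (\ref{limit}) replaced by $\exp(-2\sum_b\beta_{i_b}x_b)\,dx$, and with the right side of (\ref{dict}) multiplied by $D=\exp(-\sum_m\beta_{i_m}(J)n_m/J)$.
\end{proposition}

\begin{proof}
Write $\psi=D\chi$. We have $e^{\beta_{i_m}(J)/J}a_mD=Da_m$, and $D$ does not depend on $i_m$ when $n_m=0$. So the norm and energy of $\psi$ are those of $\chi$ at the couplings $g_i$, with each summand multiplied by $D^2(1+O(1/J))$. This weight is bounded above and below, so all error estimates and the conditions (C1) and (C2) are unchanged. At fixed $\nu$ it converges uniformly to the stated density. The inequality (\ref{CS}) holds pointwise in $n$, and the comparisons in Appendix A hold cell by cell. The limits (\ref{liminf}) and (\ref{limsup}) therefore acquire this density.
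\end{proof}

In particular, the orbifold BMN spectrum persists when $\lambda_i/\lambda_j=1+o(1/J)$.

\section{Specific states}

\subsection{Particles on a circle}\label{circle}

For generic couplings $S$ is a single node $v$. Give $U_1$ the norm $\sum_\xi\omega_\xi|u(\xi)|^2$, where $\omega_\xi$ is the product of $(1-q_m^2)^{-1}$ over the interior of the excursion $\xi$. Choose an orthonormal basis $\{\alpha\}$ with definite lengths $d_\alpha$. By (C1), a state with $r$ bottlenecks has components $f_{\alpha_1\dots\alpha_r}$, with $\sum_ad_{\alpha_a}=K$.

Place the particles at points $\sigma_a\in\mathbb{R}/\Z$ with gaps $x_a=\sigma_{a+1}-\sigma_a$, so that $\nabla_a=\partial/\partial\sigma_a$. By rotation invariance, $f$ extends uniquely to a translation-invariant Bose wave function on $(\mathbb{R}/\Z)^r$. Away from collisions, the Hamiltonian is
\begin{equation}\label{gas}
-\frac{\lambda_v}{8\pi^2}\sum_{a=1}^r\frac1{d_{\alpha_a}}\frac{\partial^2}{\partial\sigma_a^2}.
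\end{equation}
Condition (C2) says that the one-sided value at a collision lies in $U_2\subset U_1\otimes U_1$. Equivalently, it annihilates the kernel of the multiplication map
\[
\fm/\fm^2\otimes\fm/\fm^2\longrightarrow\fm^2/\fm^3 .
\]

The values on the two sides of a collision differ by an exchange of labels. If $U_2$ is the space of symmetric tensors, the condition is just continuity, and the particles are free bosons.

To treat hard cores we use Girardeau's map \cite{Gir}. For a set of $r'$ particles it multiplies $f$ by
\[
\prod_{a<b}\mathrm{sgn}\,\sin\pi(\sigma_a-\sigma_b).
\]
It preserves the norm, the energy and translation invariance. If $f$ takes opposite values on the two sides of their collisions, and in particular if it vanishes there, the result is a continuous antisymmetric function. That function is periodic for odd $r'$ and antiperiodic for even $r'$.

\subsection{Affine $\widehat{DE}$ quivers}

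Suppose that the affine node $0$ has strictly the smallest coupling. At the level $g_0$, the set $S\cup T$ is the whole diagram. By \cite{CBH}, the algebra of loops at the affine node in the preprojective algebra is the ring of $\Gamma$-invariant polynomials on $\C^2$, with path length equal to degree. Hence
\begin{equation}
A=\C[z_1,z_2,z_3]/(\Phi),
\end{equation}
with Klein's generators and relations (\ref{table}). The space $\fm/\fm^2$ has basis $z_1,z_2,z_3$. The kernel of multiplication into $\fm^2/\fm^3$ is spanned by the commutators and by $\Phi_2$. So the wave function is continuous, and its component along $\Phi_2$ vanishes at collisions. This holds for all the quivers in (\ref{table}).

\begin{theorem}\label{DE}
For a $\widehat D_k$ or $\widehat E_{6,7,8}$ quiver with $\lambda_0<\lambda_i$ for all $i\ne0$, the BMN spectrum at the level $g_0$ is
\begin{equation}\label{spec}
\lim_{J\to\infty}J^2E=\frac{\lambda_0}2\sum_{\alpha=1}^3\frac1{d_\alpha}\sum_{a=1}^{r_\alpha}\kappa_{\alpha,a}^2,\qquad
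\sum_\alpha r_\alpha d_\alpha=K,\qquad\sum_{\alpha,a}\kappa_{\alpha,a}=0 .
\end{equation}
There is one state for each choice, subject to these constraints, of two multisets of integers $\{\kappa_{2,a}\}$, $\{\kappa_{3,a}\}$ and a set of $r_1$ distinct numbers $\kappa_{1,a}\in\Z+\frac{r_1-1}2$.
\end{theorem}

\begin{proof}
Here $\Phi_2=z_1^2$, and $z_1$ is the only generator of its degree. It therefore corresponds to one vector of the orthonormal basis, whatever the weights $\omega_\xi$ are. The only condition besides continuity is that $f$ vanish when two particles $z_1$ meet. Girardeau's map identifies these $r_1$ particles with free fermions of the stated periodicity. Fourier expansion diagonalizes (\ref{gas}), and Theorem~\ref{main} gives (\ref{spec}).
\end{proof}

The other couplings do not appear in (\ref{spec}). They affect only the shape of the clusters. The zero-energy states have all mode numbers zero and $r_1\le1$. They correspond to a monomial basis of $A$, as expected from the chiral ring. The lowest state of two particles $z_1$ has $\kappa=\pm\frac12$. For $\widehat E_8$ it is an operator with $60$ bi-fundamental fields and $E\sim\lambda_0/(120J^2)$.

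For higher levels we use the following result \cite[Section 3.1]{MOV}. If $v$ is the centre of a star-shaped diagram whose arms have $c_1,c_2,\dots$ further nodes, its loop algebra is
\begin{equation}\label{star}
\C\langle X_1,X_2,\dots\rangle\Big/\Big(X_j^{c_j+1},\ \sum_jX_j\Big),
\end{equation}
where each $X_j$ has length two.

As an example, take $\widehat D_4$ with $\lambda_0<\lambda_v$, where $v$ is the central node, and let the three remaining couplings exceed $\lambda_v$. At the level $g_v$, (\ref{star}) is the exterior algebra on two generators. So $U_2$ consists of the antisymmetric tensors. Girardeau's map, applied to all $r=K/2$ particles, gives two species of free fermions:
\begin{equation}\label{D4}
\lim J^2E=\frac{\lambda_v}4\sum_{a=1}^r\kappa_a^2,\qquad\kappa_a\in\Z+\frac{r-1}2,\qquad\sum_a\kappa_a=0 .
\end{equation}
Above this level there are no closed paths of positive length. Hence (\ref{spec}) and (\ref{D4}) give the complete holomorphic BMN spectrum of this theory for every $K\ge2$.

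\subsection{Affine $\widehat A_{k-1}$ quivers}

Any node can serve as the affine node, so we need only assume that the smallest coupling $\lambda_0$ is attained once. For $k\ge3$, the particles $z_1$ and $z_2$ wind in opposite directions around the quiver. They cannot meet each other, and all other pairs are free. When $r_1r_2=0$, the spectrum is (\ref{spec}) with all particles bosonic and all mode numbers integral.

For the $\Z_2$ quiver with $\lambda_0<\lambda_1$, the whole BMN spectrum is that of $K/2$ bosons with $d=2$. They are triplets of the $SU(2)$ flavour symmetry and have a hard core in the singlet channel.

For instance, at $K=4$ the energy is $g_0^2\int_0^1|f'(x)|^2dx$. The spin-2 component is even about $x=\frac12$ and has free ends. The spin-1 and spin-0 components vanish at the ends, and are odd and even respectively. Thus
\begin{equation}
\lim J^2E=\frac{\lambda_0\kappa^2}2,\qquad
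\kappa=\begin{cases}0,1,2,\dots&\text{spin }2,\\ 1,2,3,\dots&\text{spin }1,\\ \frac12,\frac32,\frac52,\dots&\text{spin }0.\end{cases}
\end{equation}

\subsection{Ordinary $ADE$ quivers}

\subsubsection{Linear quivers with distinct couplings}

Starting from a node $v$, count the consecutive nodes with coupling above $\lambda_v$ in each of the two directions. Let $c_v$ be the smaller count. By (\ref{star}), $A=\C[X]/(X^{c_v+1})$. Section~\ref{circle} gives three possibilities for the excitations of $\Tr Z_v^J$:
\begin{equation}
\begin{tabular}{|l|l|l|}
\hline
$c_v$ & Particles & Mode numbers ($r=K/2$)\\ \hline
$0$ & none & \\
$1$ & impenetrable bosons & distinct, in $\Z+(r-1)/2$\\
$\ge2$ & free bosons & in $\Z$\\ \hline
\end{tabular}
\end{equation}
In the last two cases $\lim J^2E=\frac{\lambda_v}4\sum_a\kappa_a^2$, with $\sum_a\kappa_a=0$. The union over $v$ is the complete holomorphic BMN spectrum of any conformal linear quiver with distinct couplings, whatever its ranks and flavours. The same table gives all levels above the lowest for $\widehat A_{k-1}$ with distinct couplings.

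\subsubsection{Equal couplings}

When all gauge couplings equal $\lambda$, the excursions are single arrows, and the impurities are the elementary fields.

\begin{proposition}
Let the gauge nodes form a tree with at least two nodes, all with coupling $\lambda$. The two-impurity BMN spectrum is $\lim J^2E=\lambda\kappa^2$, where $\kappa>0$ is such that
\begin{equation}\label{det}
\sum_jC_{ij}N_jw_j=(2N_i-M_i)\cos(2\pi\kappa)\,w_i
\end{equation}
has a nonzero solution $w$. The multiplicity is the dimension of the solution space.
\end{proposition}

\begin{proof}
A limiting state consists of functions $f_e(x)=f_{\bar e}(1-x)$, one for each arrow between gauge nodes. The energy is $2g^2\sum_e\int_0^1|f_e'|^2dx$, and (C2) reads
\[
\sum_{s(e)=i}\epsilon(e)\sqrt{N_{t(e)}}\,f_e(0)=0 .
\]
Constant solutions vanish, by induction from the leaves of the tree. So an eigenfunction satisfies $f''=-p^2f$ with $p=2\pi\kappa>0$, and its eigenvalue is $2g^2p^2=\lambda\kappa^2$.

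Put $w_e=\epsilon(e)f_e'/\sqrt{N_{s(e)}N_{t(e)}}$, so that $w_e(x)=w_{\bar e}(1-x)$. The natural boundary condition says that $w_e(0)=w_i$ depends only on $i=s(e)$. Condition (C2) becomes $\sum_{s(e)=i}N_{t(e)}w_e'(0)=0$.

If $\sin p\ne0$, then $w_e'(0)=p(w_{t(e)}-w_i\cos p)/\sin p$, which gives (\ref{det}). If $\sin p=0$, the sine part of each $w_e$ vanishes, again by induction from the leaves. One solution remains, with $w_{t(e)}=w_{s(e)}\cos p$. This also agrees with (\ref{det}), because $\pm1$ are simple eigenvalues of the stochastic matrix $C_{ij}N_j/(2N_i-M_i)$ on a connected bipartite graph.
\end{proof}

For $\widehat D$ and $\widehat E$ we have $M_i=0$, and (\ref{det}) says that $2\cos2\pi\kappa$ is an eigenvalue of $C$. By the McKay correspondence these eigenvalues are the traces $2\cos\theta$ of the conjugacy classes of $\Gamma$. We recover the string spectrum (\ref{bmn}), which checks our normalization.

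For finite diagrams the flavours change the mode numbers. Consider the $A_{k-1}$ model of \cite{ABRS} with $k\ge3$, $N_i=N$, and $N$ flavours at each end. The functions $w_e$ join into a Neumann eigenfunction on an interval of length $k-2$. Hence
\begin{equation}
\kappa=\frac j{2(k-2)},\qquad j=1,2,\dots,
\end{equation}
whereas a $\Z_k$ orbifold has mode numbers in $\frac1k\Z$.

\subsubsection{Operators ending on quarks}

\begin{proposition}
Consider an operator with uncontracted flavour indices at its two ends, containing $J\ge1$ fields $Z$ and $K$ holomorphic hypermultiplet fields, the two quarks included. Its planar one-loop anomalous dimension satisfies
\begin{equation}
E\ge\frac{\min_i\lambda_i}{2\pi^2}\,\sin^2\frac\pi{2K},
\end{equation}
where the minimum is over gauge nodes.
\end{proposition}

\begin{proof}
The energy is (\ref{H}) on open paths. The vectors $v_m=g_{i_m}a_m\psi$ satisfy $v_0=v_K=0$. The lowest eigenvalue of the discrete Dirichlet Laplacian gives
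\[
\sum_{m=1}^K\|v_{m-1}-v_m\|^2\ge4\sin^2\frac\pi{2K}\sum_m\|v_m\|^2\ge4\sin^2\frac\pi{2K}\,\min_ig_i^2\,\|\psi\|^2 .\qedhere
\]
\end{proof}

The bound does not depend on $J$. The quark operators proposed as open strings in \cite{ABRS} therefore do not obey BMN scaling. This does not conflict with the open BMN strings of \cite{BGMNN}, where the large charge is carried by a hypermultiplet scalar.

\section{Conclusion}

We have derived the BMN dictionary of the finite and affine $ADE$ quivers from the one-loop Hamiltonian, for any couplings and any number of holomorphic impurities. The assignment of one oscillator to each bi-fundamental field \cite{KPRT,ABRS} belongs to equal or nearly equal couplings. In general the excitations are the generators of the algebra $A$, their inertia is their length, and they interact through the quadratic relations of $A$. When the affine node is the weakest, $A$ is the coordinate ring of the $ADE$ singularity.

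Our results concern the planar one-loop theory, and do not include derivative, fermionic or antiholomorphic impurities. Theorem~\ref{main} identifies the limiting Hamiltonian in every case, but we have diagonalized it only in the cases of Section 5.

A particle in (\ref{spec}) contributes $d+\lambda_0\kappa^2/(2dJ^2)$ to $\Delta-J$. These are the first two terms of $\sqrt{d^2+\lambda_0\kappa^2/J^2}$, the energy of a pp-wave oscillator with $d$ times the usual mass. Whether the gas survives at higher loops, and how it arises on the worldsheet at a generic value of the $B$-field, remain open questions.

\appendix

\section{Functions on lattice simplices}

We prove Lemma~\ref{compact}. The case $r=1$ is immediate. For $r\ge2$, number the sites cyclically and use the coordinates $s_a=n_1+\dots+n_a$, $1\le a<r$. The simplex becomes $0\le s_1\le\dots\le s_{r-1}\le J$.

Cut it by the hyperplanes $s_a\in\Z$ and $s_a-s_b\in\Z$. This is the standard triangulation that divides each unit cube into $(r-1)!$ cells. The hyperplanes say that the sum of $n$ over a cyclic interval is an integer. So the triangulation is rotation invariant and induces the corresponding triangulation on each facet.

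On one cell, the $L^2$ norm of a linear function is comparable to the $\ell^2$ norm of its vertex values. After rescaling,
\begin{equation}\label{equiv}
\|\widehat\chi\|_{L^2(\Delta_B)}^2\asymp\|\chi\|^2,\qquad
\|\widehat\chi\|_{L^2(x_b=0)}^2\asymp J\sum_{n_b=0}|\chi(n)|^2 ,
\end{equation}
with constants depending only on $r$.

The directions $\delta_{b^-}-\delta_b$ are the coordinate axes and the main diagonal. Each cell has exactly one edge in each of these directions. Each such edge lies in at most $(r-1)!$ cells, of volume $1/(r-1)!$. Hence
\begin{equation}\label{grad}
\int|\nabla_b\widehat\chi|^2dx\le J^2\|(a_{b^-}-a_b)\chi\|^2 .
\end{equation}
Under the hypotheses, $\widehat\chi_J$ is thus bounded in $H^1$. The inclusion into $L^2(\Delta_B)$ and the trace map into $L^2(\partial\Delta_B)$ are compact. So a subsequence converges weakly in $H^1$ and strongly in both these spaces. Weak lower semicontinuity and (\ref{grad}) give the inequality in (i).

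The first part of (iii) follows from (\ref{equiv}) and the boundedness of the traces. For the second we may take $r\ge3$. The traces on $x_b=0$ converge in $L^2$. Their squared norm on the cells touching $x_{b'}=0$, a set of measure $O(1/J)$, therefore tends to zero. The cell-wise form of (\ref{equiv}) gives
\[
J\sum_{n_b=n_{b'}=0}|\chi_J(n)|^2\to0 .
\]

To compare the norms in (i), replace $|\widehat\chi_J|^2$ on each cell by the mean of its $r$ vertex values. By the Cauchy--Schwarz inequality and the bound on differences, the total error is $O(1/J)$. An interior vertex lies in $r!$ cells, so $|\chi_J(n)|^2$ receives weight one. Boundary vertices contribute $O(1/J)$ by (iii). Thus $\|\widehat\chi_J\|_{L^2}^2=\|\chi_J\|^2+O(1/J)$, which completes (i).

Finally, up to a factor tending to one, the interpolation of $a_b\chi_J$ is $\widehat\chi_J$ composed with the map $x\mapsto((J-1)x+\delta_b)/J$. These affine maps of $\Delta_B$ into itself tend to the identity. This gives (ii). \qed

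\section{Density of regular states}

We prove Lemma~\ref{dense}, at a fixed level and a fixed $r\ge2$. By rotation invariance, a state can be labelled by closed sequences of $r$ excursions of total length $K$. It is then a $\Z_r$-equivariant function $\mathbf f$ on one simplex. Condition (C1) says that $\mathbf f$ takes values in a fixed finite-dimensional space $W$. Condition (C2) says that its trace on the facet $x_a=0$ lies in a subspace $W_a\subset W$. Both are preserved under multiplication by scalar functions.

The truncations $\mathbf f\min(1,M/|\mathbf f|)$ converge to $\mathbf f$ in $H^1$ as $M\to\infty$. We may therefore assume that $\mathbf f$ is bounded.

Let $\varrho$ be the distance to the union of the faces of codimension two, if there are any. Let $\theta_\varepsilon$ equal $0$ for $\varrho<\varepsilon^2$ and $1$ for $\varrho>\varepsilon$, and let it be linear in $\log\varrho$ in between. Then $\int|\nabla\theta_\varepsilon|^2dx=O(1/|\log\varepsilon|)$, so $\theta_\varepsilon\mathbf f\to\mathbf f$ in $H^1$. We may therefore assume that $\mathbf f$ vanishes near those faces.

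A partition of unity now reduces the problem to a patch that avoids those faces and meets at most one facet, $x_a=0$. The component of $\mathbf f$ in $W_a$ is approximated by smooth $W_a$-valued functions, by reflection and mollification. The orthogonal component has zero trace, so it is a limit of smooth functions supported in the interior. Adding the patches and averaging over $\Z_r$ gives regular states that converge to $\mathbf f$. \qed

\begin{thebibliography}{99}

\bibitem{BMN} D. Berenstein, J. Maldacena, H. Nastase, ``Strings in flat space and pp waves from $\mathcal N=4$ super Yang Mills'', JHEP \textbf{0204} (2002) 013, hep-th/0202021.

\bibitem{KPRT} N. Kim, A. Pankiewicz, S.-J. Rey, S. Theisen, ``Superstring on pp-wave orbifold from large-$N$ quiver gauge theory'', Eur. Phys. J. \textbf{C 25} (2002) 327, hep-th/0203080.

\bibitem{ABRS} R. Abounasr, A. Belhaj, J. Rasmussen, E.H. Saidi, ``Superstring theory on pp waves with ADE geometries'', hep-th/0505026.

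\bibitem{BR} N. Beisert, R. Roiban, ``The Bethe ansatz for $\Z_S$ orbifolds of $\mathcal N=4$ super Yang--Mills theory'', hep-th/0510209.

\bibitem{Sol} A. Solovyov, ``Bethe ansatz equations for general orbifolds of $\mathcal N=4$ SYM'', JHEP \textbf{0804} (2008) 013, arXiv:0711.1697.

\bibitem{GPR} A. Gadde, E. Pomoni, L. Rastelli, ``Spin chains in $\mathcal N=2$ superconformal theories: from the $\Z_2$ quiver to superconformal QCD'', arXiv:1006.0015.

\bibitem{GR} A. Gadde, L. Rastelli, ``Twisted magnons'', arXiv:1012.2097.

\bibitem{PRZ} E. Pomoni, R. Rabe, K. Zoubos, ``Dynamical spin chains in 4D $\mathcal N=2$ SCFTs'', arXiv:2106.08449.

\bibitem{BNP} D.N. Bozkurt et al., ``Long-range to the rescue of Yang--Baxter'', arXiv:2408.03365; part II, arXiv:2507.08934.

\bibitem{BZ} J. Bath, K. Zoubos, ``Spin chains for ADE quiver theories'', arXiv:2602.22065.

\bibitem{BD} D. Berenstein, E. Dzienkowski, ``Open spin chains for giant gravitons and relativity'', arXiv:1305.2394; D. Berenstein, ``On the central charge extension of the $\mathcal N=4$ SYM spin chain'', arXiv:1411.5921.

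\bibitem{CM} H. Chen, A. Mandelbaum, ``Stochastic discrete flow networks: diffusion approximations and bottlenecks'', Ann. Probab. \textbf{19} (1991) 1463.

\bibitem{Gir} M. Girardeau, ``Relationship between systems of impenetrable bosons and fermions in one dimension'', J. Math. Phys. \textbf{1} (1960) 516.

\bibitem{CBH} W. Crawley-Boevey, M.P. Holland, ``Noncommutative deformations of Kleinian singularities'', Duke Math. J. \textbf{92} (1998) 605.

\bibitem{MOV} A. Malkin, V. Ostrik, M. Vybornov, ``Quiver varieties and Lusztig's algebra'', math/0403222.

\bibitem{BGMNN} D. Berenstein, E. Gava, J. Maldacena, K.S. Narain, H. Nastase, ``Open strings on plane waves and their Yang--Mills duals'', hep-th/0203249.

\end{thebibliography}
\end{document}
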